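\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Su}{\mathsf{S}}

\title{Every Nonsplit Link Has a Topologically Minimal Bridge Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bridge sphere is topologically minimal, in the sense of Bachman, if its disk complex is not contractible. We prove that a link in $S^3$ has such a bridge sphere if and only if it is nonsplit, and that every bridge sphere of a nonsplit link can be made topologically minimal by perturbing it. For a link of bridge number $b$, we need at most $(b+1)^2/4$ bridges. The leading term is sharp: for each $b\geq 4$ there is a knot of bridge number $b$ whose bridge spheres with fewer than $(b^2-3b+8)/4$ bridges all have contractible disk complexes.
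\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset S^3$ be a link. A sphere $\Sigma$ transverse to $L$ is a \textit{bridge sphere} with $b$ \textit{bridges} if it divides $(S^3,L)$ into two trivial tangles of $b$ arcs each. The least such $b$ is the \textit{bridge number} of $L$. The \textit{disk complex} $\D(\Sigma)$ has a vertex for each isotopy class of compressing disks for $\Sigma\setminus L$ in $S^3\setminus L$, and a simplex for each finite set of classes that can be realized disjointly. Following Bachman \cite{B}, we call $\Sigma$ \textit{topologically minimal} if $\D(\Sigma)$ is not contractible. (The empty complex is not contractible.) The \textit{topological index} is then $0$ if $\D(\Sigma)$ is empty, and otherwise the least $i$ for which $\pi_{i-1}(\D(\Sigma))$ is nontrivial.

Topologically minimal surfaces include the incompressible and the strongly irreducible ones, and they keep the most useful feature of both: they can be made to meet an incompressible surface only in essential curves. The first question about such a class of surfaces is whether they exist. Bachman asked whether every manifold has a topologically minimal Heegaard splitting \cite[Question 5.2]{B}. Here we consider the same question for bridge spheres.

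Previous work concerns particular links or particular spheres. Lee proved that all bridge spheres of the unknot are topologically minimal \cite{L1}. He also proved that perturbing a topologically minimal bridge surface of a knot gives another one, provided that the index is not $2$ \cite{L2}. Rodman \cite{R} and Pongtanapaisan and Rodman \cite{PR1} found families of bridge spheres of index $2$. In the opposite direction, Pongtanapaisan and Rodman constructed keen weakly reducible bridge spheres and showed that their disk complexes are contractible \cite{PR2}. Their spheres are unperturbed. This leaves open what happens when one perturbs them, and whether a link might have no topologically minimal bridge sphere at all.

We settle the existence question for all links.

\begin{thm}\label{thm:main}
A link in $S^3$ has a topologically minimal bridge sphere if and only if it is nonsplit. If $L$ is nonsplit and has bridge number $b$, then the following hold.
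\begin{enumerate}
\item $L$ has a topologically minimal bridge sphere with at most $(b+1)^2/4$ bridges.
\item Every bridge sphere of $L$ is made topologically minimal by some sequence of perturbations, and it remains so under all further perturbations.
\end{enumerate}
\end{thm}

Thus the failure of topological minimality found in \cite{PR2} is always temporary. It can, however, last for almost as long as Theorem \ref{thm:main} allows.

\begin{thm}\label{thm:sharp}
For every $b\geq4$ there is a knot of bridge number $b$ all of whose topologically minimal bridge spheres have at least $(b^2-3b+8)/4$ bridges.
\end{thm}

So the number of bridges needed in the worst case, over nonsplit links of bridge number $b$, is $b^2/4+O(b)$. For $b\geq 6$, no minimal bridge sphere of the knot in Theorem \ref{thm:sharp} is topologically minimal. For $b\geq7$, the knot also has perturbed bridge spheres with contractible disk complexes.

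The existence proof rests on one observation. If two disjoint spheres are joined by a tube running alongside a strand of $L$, then the new disk complex contains the suspension of the old one as a homotopy retract. Joining the thick spheres of a thin position in this way produces the required bridge sphere. Retractions onto spheres were used to detect topological minimality by Bachman and Johnson \cite{BJ} and by Lee \cite{L1}. Our argument needs the strand, and it does not apply to Heegaard surfaces of closed manifolds.

Section 2 contains the tubing lemma and the existence statements. In Section 3 we build the knots of Theorem \ref{thm:sharp} by stacking highly twisted plats. Section 4 gives three lemmas on intersections of surfaces. In Section 5 we use them to treat split links and to prove Theorem \ref{thm:sharp}.

\section{Consequences of adding a neck}

All manifolds are smooth and orientable. Let $Q$ be a properly embedded surface, possibly disconnected, in a compact 3-manifold. A simple closed curve in $Q$ is \textit{trivial} if it bounds a disk in $Q$, and \textit{essential} otherwise. A \textit{compressing disk} meets $Q$ exactly in its boundary, which is essential. We take a vertex of $\D(Q)$ to be an isotopy class of curves, together with a side of $Q$ on which the curve bounds a compressing disk. Vertices span a simplex if their curves can be made disjoint. When the complement of $Q$ is irreducible, this agrees with the definition by isotopy classes of disks.

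We often use the following form of the innermost disk argument. If the interior of a disk meets a surface $F$ only in curves that are trivial in $F$, then cutting and pasting along innermost disks of $F$ gives a disk with the same boundary whose interior misses $F$. We say that the disk is \textit{surgered off} $F$.

Write $M$ for the exterior of $L$. A \textit{sphere system} $S$ is a finite union of disjoint spheres in $S^3$, each of which meets $L$ and is transverse to it. We write $\D(S)$ for the disk complex of $S\cap M$ in $M$. For a single sphere we put $n(\Sigma)=|\Sigma\cap L|/2$. Meridians are nontrivial in $\pi_1(M)$, so no compressing disk is bounded by a curve that encircles a single puncture.

Throughout this section $L$ is nonsplit. An essential curve of a sphere system then bounds a compressing disk on at most one side, so we can treat vertices of $\D(S)$ as curves. We write $\Su X$ for the join of $X$ with two points, and we use the convention $\widetilde H_{-1}(\emptyset)=\mathbb Z$.

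\subsection{Necks}

\begin{defn}
Let $S$ be a sphere system. Let $\alpha$ be the closure of a component of $L\setminus S$ whose endpoints $p_0,p_1$ lie on different spheres $S_0,S_1$ of $S$. Choose a cylinder $N=D^2\times[0,1]$ with
\[
N\cap L=\{0\}\times[0,1]=\alpha,\qquad N\cap S=D^2\times\{0,1\},
\]
and choose a disk $d$ in the interior of $D^2\setminus\{0\}$. We say that
\[
S'=\bigl(S\setminus (d\times\{0,1\})\bigr)\cup\bigl(\partial d\times[0,1]\bigr)
\]
is obtained from $S$ by \textit{adding a neck} along $\alpha$.
\end{defn}

The neck runs beside $\alpha$ and does not enclose it. In particular, $S'$ has the same punctures as $S$.

\begin{lem}\label{lem:neck}
There are maps $\Su\D(S)\to\D(S')\to\Su\D(S)$ whose composition is a homotopy equivalence. In particular, if $\widetilde H_k(\D(S))\neq0$, then $\widetilde H_{k+1}(\D(S'))\neq0$.
\end{lem}

\begin{proof}
The cylinder $N$ contains two compressing disks for $S'$. The first is $d\times\{\frac12\}$. Its boundary $\delta$ separates the punctures of $S_0$ from those of $S_1$. For the second, let $\rho\subset D^2$ be an arc that leaves $\partial d$, passes around $0$, and returns to $\partial d$. The boundary $\varepsilon$ of the disk $\rho\times[0,1]$ separates $p_0$ and $p_1$ from the other punctures of $S_0$ and $S_1$. Each of $S_0,S_1$ has at least two punctures. Hence $\delta$ and $\varepsilon$ are essential, and they cannot be made disjoint.

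A compressing disk for $S$ misses $\alpha$, so it can be pushed out of $N$. It then becomes a compressing disk for $S'$ whose boundary misses $\delta$ and $\varepsilon$. The resulting curve is well defined up to isotopy, because each of the disks $D^2\times\{0\}$ and $D^2\times\{1\}$ contains exactly one puncture. We obtain a simplicial map $\iota$ from $\D(S)$ into the intersection of the links of $\delta$ and $\varepsilon$. It extends to a simplicial map
\[
j:\D(S)*\{\delta,\varepsilon\}\to\D(S').
\]

Next let $\gamma$ be a vertex of the link $\operatorname{lk}(\delta)$. We may isotope $\gamma$ off the neck and regard it as a curve in $S_0$, in $S_1$, or in another component of $S$. That component contains at most one of the disks $d\times\{0\}$ and $d\times\{1\}$. If $\gamma$ were trivial in $S\cap M$, it would therefore be trivial in $S'\cap M$ or parallel to $\delta$. So $\gamma$ is essential in $S\cap M$. A compressing disk for $S'$ bounded by $\gamma$ can be surgered off $d\times\{0,1\}$, and it then is a compressing disk for $S$. This defines a simplicial map $q:\operatorname{lk}(\delta)\to\D(S)$, and $q\circ\iota$ is the identity.

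Define $r:\D(S')\to\Su\D(S)$ as follows. For $y\in\operatorname{lk}(\delta)$, the point $s\delta+(1-s)y$ goes to the point of the suspension with coordinates $(q(y),s)$. The vertex $\delta$ goes to the pole $s=1$, and the complement of its open star goes to the pole $s=0$. The composition $r\circ j$ is the quotient map that collapses the cone with apex $\varepsilon$ to a point. This cone is a contractible subcomplex, so $r\circ j$ is a homotopy equivalence.
\end{proof}

\subsection{Perturbed bridge spheres}

A \textit{perturbation} of a bridge sphere introduces a cancelling maximum and minimum of $L$ near one of the punctures. For knots, and for $i\neq2$, the next result is due to Lee \cite{L2}.

\begin{cor}\label{cor:perturb}
If a bridge sphere $\Sigma$ of $L$ is topologically minimal of index $i$, then each perturbation $\Sigma'$ of $\Sigma$ is topologically minimal of index at most $i+1$.
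\end{cor}

\begin{proof}
Let $O$ be a small sphere around a point of $L$ close to the chosen puncture. Then $\Sigma'$ is obtained from $\Sigma\cup O$ by adding a neck along the short arc of $L$ between them. The annulus $O\cap M$ is incompressible, and disks can be pushed off the small ball bounded by $O$. So $\D(\Sigma\cup O)=\D(\Sigma)$.

By Lemma \ref{lem:neck}, it is enough to show that $\widetilde H_{i-1}(\D(\Sigma))\neq0$. This is clear for $i\leq1$, and it follows from the Hurewicz theorem for $i\geq3$. Suppose that $i=2$. The disks on either side of $\Sigma$ span a contractible full subcomplex \cite[Proposition 5.2]{PR2}, and each vertex lies in one of these two subcomplexes. Thus $\D(\Sigma)$ is a double mapping cylinder with contractible ends, so it is homotopy equivalent to a suspension. Its fundamental group is therefore free. Since this group is nontrivial, $H_1(\D(\Sigma))\neq 0$.
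\end{proof}

\subsection{Thin position}

We recall the untelescoping process of Scharlemann and Thompson \cite{ST}, as adapted to links by Hayashi and Shimokawa \cite{HS}. See also \cite{TT}. We need only the case of spheres.

An \textit{elementary piece} is one of the following.
\begin{itemize}
\item A ball that meets $L$ in a single trivial arc. Its whole boundary is called positive.
\item A product $G\times[0,1]$, with $G$ a sphere, that meets $L$ in a nonempty set of vertical arcs. The boundary $G\times\{1\}$ is positive and $G\times\{0\}$ is negative.
\end{itemize}
A \textit{compression body} $C$ is obtained from disjoint elementary pieces by attaching 1-handles, disjoint from $L$, to their positive boundaries, so that the resulting positive boundary $\partial_+C$ is a single sphere. The rest of the boundary is denoted by $\partial_-C$. Trivial tangles are the compression bodies with $\partial_-C=\emptyset$. We use two standard facts \cite{HS,TT}. The surface $\partial_-C$ is incompressible in $C\setminus L$, and a compressing disk for $\partial_+C$ cuts $C$ into two compression bodies.

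\begin{defn}
A \textit{decomposition} of $L$ is a sphere system that cuts $S^3$ into compression bodies, such that each sphere is either the positive boundary of both adjacent compression bodies or part of the negative boundary of both. These spheres are called \textit{thick} and \textit{thin}, respectively. The decomposition is \textit{strongly irreducible} if each thick sphere has compressing disks in both adjacent compression bodies, and every such disk on one side meets every such disk on the other.
\end{defn}

Since spheres separate $S^3$, the thick spheres are the vertices of a tree whose edges are the thin spheres.

\begin{lem}\label{lem:thin}
If $L$ has a bridge sphere with $b\geq2$ bridges, then it has a strongly irreducible decomposition whose thick spheres $\Sigma_1,\dots,\Sigma_t$ satisfy $\sum_i n(\Sigma_i)\leq (b+1)^2/4$.
\end{lem}

\begin{proof}
Define the \textit{weight} of a decomposition to be the sum of $n$ over the thick spheres minus the sum of $n$ over the thin spheres. The bridge sphere is a decomposition of weight $b$. We apply two moves.

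Suppose first that a thick sphere $\Sigma$, lying between $C^+$ and $C^-$, has disjoint compressing disks $D\subset C^+$ and $E\subset C^-$. Their boundaries cut $\Sigma$ into a disk $P_1$ bounded by $\partial D$, a disk $P_2$ bounded by $\partial E$, and an annulus $P_0$. The annulus meets $L$, because $L$ is nonsplit. Replace $\Sigma$ by the thin sphere $G=D\cup P_0\cup E$ and by two thick spheres, namely $P_1\cup P_0\cup E$ pushed into $C^-$ and $P_2\cup P_0\cup D$ pushed into $C^+$. On one side of the first new thick sphere lies a component of $C^-$ cut along $E$. On its other side lies a product $G\times[0,1]$, joined by a 1-handle to the component of $C^+$ cut along $D$ that contains $P_1$. Both regions are compression bodies, and the second new thick sphere is symmetric. So we again have a decomposition.

Suppose next that some compression body is a product between a thick sphere and a thin sphere. Delete both spheres. The three regions that merge form a compression body.

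Both moves preserve the weight. Both lower the nonincreasing list of the numbers $n(\Sigma)$, for $\Sigma$ thick, in the lexicographic order. We therefore reach a decomposition to which neither move applies. None of its compression bodies is an elementary ball. Indeed, the compression body adjacent to such a ball would have a twice-punctured positive boundary, so it would be elementary too. It cannot be a product, and if it were a ball then the weight would be $1$. Hence every compression body contains at least two elementary pieces. It follows that the decomposition is strongly irreducible, and that $n(\Sigma_k)>n(G)$ whenever a thin sphere $G$ is adjacent to a thick sphere $\Sigma_k$.

Fix $i$. For $k\neq i$, let $G_k$ be the first edge on the path from $\Sigma_k$ to $\Sigma_i$ in the tree. Then
\[
b=n(\Sigma_i)+\sum_{k\neq i}\bigl(n(\Sigma_k)-n(G_k)\bigr)\geq n(\Sigma_i)+t-1 .
\]
Therefore $\sum_i n(\Sigma_i)\leq t(b-t+1)\leq(b+1)^2/4$.
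\end{proof}

\begin{lem}\label{lem:join}
Let $S=\Sigma_1\cup\dots\cup\Sigma_t$ be the union of the thick spheres of a strongly irreducible decomposition. Then $\widetilde H_{t-1}(\D(S))\neq0$.
\end{lem}

\begin{proof}
The thin spheres are incompressible in the complement of $S\cup L$. So each compressing disk for $S$ can be surgered off them, and it then lies in a compression body. Label each vertex of $\D(S)$ by $(i,+)$ or $(i,-)$, according to the sphere $\Sigma_i$ containing it and the side on which it bounds a disk. By strong irreducibility all $2t$ labels occur, and no edge joins the labels $(i,+)$ and $(i,-)$. The labels thus define a simplicial map from $\D(S)$ to the join of $t$ copies of $S^0$, which is $S^{t-1}$. Choosing one vertex with each label gives a section, because curves on different spheres are disjoint.
\end{proof}

\begin{prop}\label{prop:exist}
A nonsplit link satisfies statements (1) and (2) of Theorem \ref{thm:main}.
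\end{prop}

\begin{proof}
A bridge sphere with one bridge has empty disk complex, so for (1) we may assume that $b\geq2$. Take the decomposition given by Lemma \ref{lem:thin}, and let $S$ be the union of its $t$ thick spheres. The two elementary pieces adjacent to a thin sphere $G$ form a product $G\times[-1,1]$. Choose a vertical arc $\alpha_G$ of $L$ in this product. Its endpoints lie on the two thick spheres adjacent to $G$, and its interior misses $S$.

Add a vertical neck along each $\alpha_G$ in turn, keeping it close enough to $\alpha_G$ to avoid the 1-handles and the earlier necks. The thin spheres are the edges of a tree, so each neck joins two different components. The result is a single sphere $H$ with $n(H)=\sum_i n(\Sigma_i)$. Lemma \ref{lem:join} and $t-1$ applications of Lemma \ref{lem:neck} give
\[
\widetilde H_{2t-2}(\D(H))\neq0 .
\]

It remains to see that $H$ is a bridge sphere. Removing the solid neck from $G\times[-1,1]$ leaves the product of a disk and an interval, containing vertical arcs. This is a trivial tangle. Each of the two balls bounded by $H$ is assembled from such tangles and from elementary balls by attaching 1-handles disjoint from $L$. The handles are those of the compression bodies, together with the solid necks. So each ball is a boundary connected sum of trivial tangles, and is itself a trivial tangle. This proves (1).

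Any two bridge spheres of a link become isotopic after suitable perturbations of each \cite{Bi,Ha,Z}. Apply this to a given bridge sphere and to $H$. Statement (2) then follows from Corollary \ref{cor:perturb}.
\end{proof}

\section{Setting}

We now construct the knots of Theorem \ref{thm:sharp}. Like the links of \cite{PR2}, they are made by stacking plats.

\subsection{Plat positions}

Let $m\geq2$, and let $r$ be even. A \textit{plat braid} of height $r$ on $2m+2$ strands is a product of $r-1$ rows. The odd rows have the form $\sigma_2^{*}\sigma_4^{*}\cdots\sigma_{2m}^{*}$, and the even rows have the form $\sigma_1^{*}\sigma_3^{*}\cdots\sigma_{2m+1}^{*}$. The exponents are called \textit{twist numbers}. The \textit{plat closure} is formed by joining strand $2i-1$ to strand $2i$, for each $i$, at the top and at the bottom. It comes with a horizontal bridge sphere.

The curve graph of a punctured sphere has a vertex for each isotopy class of essential curves that do not encircle a single puncture. Its edges join classes that can be made disjoint. The \textit{distance} of a bridge sphere is the distance in this graph between the two sets of curves that bound compressing disks on its two sides.

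\begin{thm}[Johnson and Moriah \cite{JM}]\label{thm:JM}
If all twist numbers have absolute value at least $3$, then the horizontal bridge sphere of the plat closure has distance $\lceil r/(2m-2)\rceil$.
\end{thm}

\subsection{The family of knots}

Fix $b\geq4$, and put $m=\lfloor b/2\rfloor$ and $t=\lceil b/2\rceil$. Let $\beta_1,\dots,\beta_t$ be plat braids on $2m+2$ strands, with all twist numbers in $\{6,9\}$. Choose their height so that the distance in Theorem \ref{thm:JM} exceeds $4b^2+5$.

Stack the braids in order from bottom to top. Close the bottom of $\beta_1$ and the top of $\beta_t$ as in a plat closure. For $1\leq j<t$, join the first $2m$ strands of $\beta_j$ to the first $2m$ strands of $\beta_{j+1}$ by vertical arcs. Close the last two strands of $\beta_j$ with a maximum. Above this maximum, close the last two strands of $\beta_{j+1}$ with a minimum. The resulting link has $m+t=b$ maxima.

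We can choose the twist numbers so that this link is a knot. Indeed, the diagram is connected. So as long as there are several components, some twist region involves two different ones, and changing the parity of its twist number merges them. Let $K$ be a knot obtained in this way, and let $M$ be its exterior. Then $M$ is irreducible.

Let $\Sigma_j$ be a level sphere through $\beta_j$. For $1\leq j<t$, let $F_j$ be a level sphere between the maximum that closes $\beta_j$ and the minimum that closes $\beta_{j+1}$. We use the same letters for the intersections of these spheres with $M$. The surface $F=\bigcup_j F_j$ cuts $M$ into pieces $E_1,\dots,E_t$, with $\Sigma_j\subset E_j$. Each $E_j$ is irreducible, because a ball in $M$ cannot contain a component of $F$. Up to collars, $E_j$ is obtained from $\Sigma_j\times[0,1]$ by attaching 2-handles. In particular, $\pi_1(\Sigma_j)\to\pi_1(E_j)$ is onto.

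Let $\A_j$ and $\B_j$ be the sets of curves on $\Sigma_j$ that bound compressing disks in $E_j$ below and above $\Sigma_j$, respectively. These curves also bound disks in the corresponding trivial tangles of the plat closure of $\beta_j$. Hence
\begin{equation}\label{eq:dist}
d(\A_j,\B_j)>4b^2+5 .
\end{equation}
In particular, the thick spheres $\Sigma_j$ and the thin spheres $F_j$ form a strongly irreducible decomposition of $K$.

\subsection{Colorings}

\begin{lem}\label{lem:color}
The knot $K$ has bridge number $b$. None of the groups $\pi_1(E_j)$ is free. The rank of $\pi_1(E_j)$ is at least $2m$ for $1<j<t$, and at least $m+1$ for $j=1$ and $j=t$.
\end{lem}

\begin{proof}
We count Fox 3-colorings. For a connected $X\subset M$, a \textit{coloring} is a homomorphism from $\pi_1(X)$ to the symmetric group on three letters whose sign is the linking number with $K$ modulo $2$. If $\pi_1(X)$ has $k$ generators, then there are at most $3^k$ colorings. If it is free of rank $k$, then there are exactly $3^k$.

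A coloring of a level surface with $2k$ punctures is a sequence $(x_1,\dots,x_{2k})$ of transpositions with product $1$. There are $3^{2k-1}$ of these. A standard braid generator acts on two consecutive entries by $(x,y)\mapsto(xyx^{-1},x)$, and its cube acts trivially. So each $\beta_j$ acts trivially. A maximum or minimum joining strands $2i-1$ and $2i$ imposes the condition $x_{2i-1}=x_{2i}$.

Consequently the $b$ minima of $K$ may be colored arbitrarily, and the conditions at the maxima hold automatically. So $M$ has $3^b$ colorings, and the rank of $\pi_1(M)$ is at least $b$. The bridge number is at least this rank and at most the number of maxima, so it equals $b$.

For $1<j<t$, the minimum and the maximum in $E_j$ impose the same condition $x_{2m+1}=x_{2m+2}$. So $E_j$ has $3^{2m-1}\cdot 3=3^{2m}$ colorings. Similarly, $E_1$ and $E_t$ each have $3^{m+1}$ colorings. This gives the rank bounds.

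Each $E_j$ is irreducible and has nonempty boundary, so it is aspherical. If $\pi_1(E_j)$ were free, its rank would thus be $1-\chi(E_j)$. This number is $2m-1$ for $1<j<t$, and it is $m$ for $j=1$ and $j=t$. In both cases it is smaller than the bound just obtained.
\end{proof}

\section{How Compressing Disks Meet Other Surfaces}

The first two lemmas of this section are versions of results of Bachman \cite[Sections 3 and 4]{B}. We prove them in the form that we need, following his idea of pinching a surface along a family of disks.

For a union $\mu$ of disjoint curves in $Q$, let $\D(Q;\mu)$ be the full subcomplex of $\D(Q)$ spanned by the vertices whose curves can be isotoped off $\mu$.

\begin{obs}\label{obs:cone}
Let $F$ be transverse to $Q$, and suppose that $\mu=Q\cap F$ consists of closed curves. If some curve of $\mu$ is trivial in $F$ and essential in $Q$, then $\D(Q;\mu)$ is contractible. Indeed, take such a curve that is innermost in $F$. The disk that it bounds in $F$ can be surgered off $Q$. So the curve gives a vertex of $\D(Q)$, and $\D(Q;\mu)$ is a cone with this vertex as apex.
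\end{obs}

\begin{lem}\label{lem:position}
Let $Q$ and $F$ be properly embedded surfaces with disjoint boundaries in a compact 3-manifold $Y$. Suppose that $\D(Q)$ is not contractible. Then $Q$ can be moved, by an ambient isotopy supported in the interior of $Y$, to a surface $Q'$ with the following property. There is a union $F'$ of one or more parallel copies of $F$, transverse to $Q'$ and disjoint from $\partial Q'$, such that $\D(Q';Q'\cap F')$ is not contractible.
\end{lem}

\begin{proof}
Suppose that all of these complexes are contractible. In particular, $\D(Q)$ is nonempty. We show that every map $f:S^{n-1}\to\D(Q)$, with $n\geq1$, extends over the ball $B^n$. This contradicts the hypothesis, by Whitehead's theorem.

Let $v_1,\dots,v_k$ be the vertices of a finite subcomplex containing the image of $f$. Let $f_1,\dots,f_k$ be the barycentric coordinates of $f$. Then $f$ is homotopic to the map $f'$ whose coordinates are proportional to $\max(f_i-\frac1{2k},0)$. Define $u_i:B^n\to[0,1]$ by
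\[
u_i(sx)=s\min(1,2kf_i(x))\qquad (x\in S^{n-1},\ 0\leq s\leq1).
\]
At each point of $B^n$, the vertices $v_i$ with $u_i>0$ are pairwise adjacent. If $x\in S^{n-1}$ and $f'_i(x)>0$, then $u_i(x)=1$.

Choose compressing disks $D_i$ representing the $v_i$, so that adjacent vertices have disjoint disks. To do so, first put their boundaries in pairwise minimal position. Then give $Y$ cut along $Q$ a metric with convex boundary, and take least area disks. By Meeks and Yau \cite{MY}, these disks are embedded, and those with disjoint boundaries are disjoint.

Choose ball neighborhoods $N_i$ of the $D_i$ in the interior of $Y$, again disjoint for adjacent vertices. Let $\psi_i^u$, for $0\leq u\leq1$, be an isotopy supported in $N_i$ that starts at the identity and shrinks $D_i$ until $\psi_i^1(D_i)$ misses $F$. Choose a collar $F\times[0,1]$ that misses $\partial Q$ and all of the disks $\psi_i^1(D_i)$. For $x\in B^n$, put
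\[
\phi_x=\prod_i\psi_i^{u_i(x)},\qquad Q_x=\phi_x(Q).
\]
The nontrivial factors have disjoint supports, so their order does not matter. We identify $\D(Q_x)$ with $\D(Q)$ by means of $\phi_x$.

By Sard's theorem, each $Q_x$ is transverse to some $F\times\{s\}$, and this persists for nearby $x$. So there are finitely many open sets $U_l$ covering $B^n$, and numbers $s_l$, such that $Q_x$ is transverse to $F\times\{s_l\}$ for all $x\in U_l$. Triangulate $B^n$ so that each closed simplex lies in some $U_l$. For a simplex $\sigma$, let $F_\sigma$ be the union of the surfaces $F\times\{s_l\}$ with $\sigma\subset U_l$, and put
\[
C(\sigma)=\D(Q_x;Q_x\cap F_\sigma)\qquad(x\in\sigma).
\]
By transversality, this subcomplex does not depend on $x$. By assumption, it is contractible. If $\sigma'$ is a face of $\sigma$, then $F_{\sigma'}\supset F_\sigma$, and so $C(\sigma')\subset C(\sigma)$.

If $x\in S^{n-1}$ and $f_i'(x)>0$, then $\phi_x(\partial D_i)=\psi_i^1(\partial D_i)$ misses the collar. Hence $f'(\sigma)\subset C(\sigma)$ for every simplex $\sigma$ of $S^{n-1}$. By induction on dimension, $f'$ extends over $B^n$, taking each simplex $\sigma$ into $C(\sigma)$.
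\end{proof}

The next lemma extends a theorem of Casson and Gordon \cite{CG} on strongly irreducible surfaces.

\begin{lem}\label{lem:frontier}
Let $Q$ be properly embedded in a compact 3-manifold $E$, and suppose that $\D(Q)$ is not contractible. Let $Y\subset E$ be obtained from a product neighborhood of $Q$ by successively attaching 2-handles along essential curves of the frontier. Suppose that the frontier $G$ of $Y$ has no sphere components and no compressing disks outside $Y$. Then $G$ is incompressible in $E$.
\end{lem}

\begin{proof}
The manifold $Y$ cut along $Q$ is obtained from a collar of $G$ by attaching 1-handles. So $G$ has no compressing disk that misses $Q$, either inside or outside $Y$. It follows, by an innermost disk argument, that each compressing disk for $Q$ can be replaced by one in $Y$ with the same boundary. Thus $\D(Q)$ is the same in $Y$ as in $E$.

Suppose that $\Delta$ is a compressing disk for $G$. It must lie in $Y$. Apply Lemma \ref{lem:position} to $Q$ and $\Delta$ in $Y$. By Observation \ref{obs:cone}, the resulting surface $Q'$ meets a parallel copy of $\Delta$ only in curves that are trivial in $Q'$. Surger this copy off $Q'$, and undo the isotopy. We obtain a compressing disk for $G$ that misses $Q$, which is a contradiction.
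\end{proof}

We now return to the knot $K$ of Section 3. The proof of the next lemma is a sweepout argument of the kind used by Hartshorn \cite{H} and by Bachman and Schleimer \cite{BS}.

\begin{lem}\label{lem:gap}
Let $G$ be a properly embedded incompressible surface in $E_j$. Suppose that its components are planar surfaces other than disks and spheres, and that each curve of $\partial G$ is a meridian of $K$ or lies in $F$. If $|\chi(G)|\leq4b^2$, then $E_j\setminus G$ has a component $X$ for which $\pi_1(X)\to\pi_1(E_j)$ is an isomorphism.
\end{lem}

\begin{proof}
Extend $G$ across its meridional boundary curves to a surface punctured by $K$. Put this surface in general position with respect to the height function. In particular, it misses the maxima and minima of $K$, and its critical points and punctures are distinct points at distinct heights. Consider the levels between the highest minimum and the lowest maximum of $K$ in the region corresponding to $E_j$. We identify them all with $\Sigma_j$, using a product structure in which $K$ is vertical. Call a level \textit{regular} if it contains no critical point or puncture of $G$. For a regular level $s$, let $\Phi(s)$ be the set of vertices of the curve graph represented by curves of $G$ in that level.

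\smallskip
\textbf{Claim:} $\Phi(s)$ is empty for some regular level $s$.
\smallskip

Suppose not. Let $\Phi_0,\dots,\Phi_k$ be the values of $\Phi$ on the successive intervals of regular levels. The curves just below and just above a critical point or puncture can be made disjoint in $\Sigma_j$. So any two vertices of $\Phi_i\cup\Phi_{i+1}$ are equal or adjacent. Just above the highest minimum, a small loop around the two nearby strands lies in $\A_j$ and misses $G$. Hence $d(\Phi_0,\A_j)\leq1$. In the same way, $d(\Phi_k,\B_j)\leq1$.

Let $p$ be the largest index with $d(\Phi_p,\A_j)\leq1$. Let $q\geq p$ be the smallest index with $d(\Phi_q,\B_j)\leq1$. Then $q\geq p+2$, since otherwise $d(\A_j,\B_j)\leq3$. Choose regular levels $u\leq v$ in the intervals numbered $p+1$ and $q-1$.

In a regular level between $u$ and $v$, inclusive, every curve that is trivial in $G$ is also trivial in the level. Otherwise we could take an exception that is innermost in $G$, and surger its disk off the level. This would give a vertex of $\A_j\cup\B_j$ in some $\Phi_i$ with $p<i<q$, contrary to the choice of $p$ and $q$.

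Call a vertex \textit{new} if it lies in some $\Phi_i$ with $p<i<q$, but not in $\Phi(u)\cup\Phi(v)$. Represent each new vertex by a curve of $G$ in a level between $u$ and $v$. These curves are pairwise disjoint and essential in $G$. We show that none of them is parallel in $G$ to another one or to a component of $\partial G$.

Suppose that $A\subset G$ is an annulus giving such a parallelism, starting at one of the chosen curves $\gamma$. If $A$ meets level $u$ or level $v$ in a core curve of $A$, shorten $A$ so that it ends at the first such curve. The remaining intersections with these two levels bound disks in $A$, so they bound disks in the levels. Exchange the outermost of these disks in $A$ for disks in the levels. We obtain a homotopy, within the product region between $u$ and $v$, from $\gamma$ to the other end of $A$. That end is a curve in level $u$ or $v$, a meridian, or another chosen curve. Each possibility contradicts the choice of $\gamma$.

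A planar surface with $c\geq3$ boundary curves contains at most $c-3$ disjoint essential curves that are pairwise nonparallel and not boundary parallel. So there are at most $|\chi(G)|$ new vertices. The union of the $\Phi_i$ with $p<i<q$ spans a connected subgraph. A shortest path in it from $\Phi(u)$ to $\Phi(v)$ has only new vertices in its interior, so its length is at most $|\chi(G)|+1$. Each vertex of $\Phi(u)$ is within distance $2$ of $\A_j$, and each vertex of $\Phi(v)$ is within distance $2$ of $\B_j$. Therefore $d(\A_j,\B_j)\leq|\chi(G)|+5$. This contradicts \eqref{eq:dist} and proves the claim.

\smallskip
Take a level as in the claim. Each curve of $G$ in this level is trivial in the level or encircles a single puncture. Since $G$ is incompressible and $E_j$ is irreducible, an ambient isotopy removes the trivial curves without creating new intersections. The remaining curves cut off collars of the boundary of the level surface. What is left is a deformation retract of the level surface and is disjoint from $G$. Let $X$ be the component of $E_j\setminus G$ that contains it. Then $\pi_1(X)\to\pi_1(E_j)$ is onto, because $\pi_1(\Sigma_j)\to\pi_1(E_j)$ is onto. It is injective because $G$ is two-sided and incompressible.
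\end{proof}

\section{Non-topologically minimal bridge spheres}

\subsection{Split links}

\begin{prop}\label{prop:split}
No bridge sphere of a split link is topologically minimal.
\end{prop}

\begin{proof}
Suppose that $H$ is a topologically minimal bridge sphere. Apply Lemma \ref{lem:position} to $H$ and a splitting sphere. By Observation \ref{obs:cone}, we may assume that $H$ meets a splitting sphere only in curves that are trivial in $H\cap M$. Surgery along innermost disks of $H$ then produces a splitting sphere disjoint from $H$. This sphere lies in the exterior of a trivial tangle, which is a handlebody. So it bounds a ball disjoint from the link, which is a contradiction.
\end{proof}

Propositions \ref{prop:exist} and \ref{prop:split} together prove Theorem \ref{thm:main}.

\subsection{The quadratic lower bound}

We keep the notation of Section 3.

\begin{lem}\label{lem:F}
The surface $F$ is incompressible in $M$.
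\end{lem}

\begin{proof}
Let $Q=\bigcup_j\Sigma_j$. By Lemma \ref{lem:join}, $\D(Q)$ is not contractible. Attach a 2-handle to a product neighborhood of $Q$ for each maximum and each minimum of $K$, along the loop that surrounds the corresponding pair of strands. Omit one such handle at the very top and one at the very bottom. The frontier of the resulting manifold consists of two parallel copies of each $F_j$, together with boundary parallel annuli. Its complement consists of the product regions between these copies and between the annuli and $\partial M$. So the frontier has no compressing disks on the outside, and Lemma \ref{lem:frontier} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:color}, $K$ has bridge number $b$. Let $H$ be a topologically minimal bridge sphere of $K$ with $N$ bridges. We may assume that $N\leq b^2$, since otherwise the bound holds. We regard $H$ as a planar surface in $M$ with $\chi(H)=2-2N$, whose boundary is disjoint from $\partial F$.

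\smallskip
\textbf{Step 1:} \textit{Cutting $H$ along $F$.}
By Lemma \ref{lem:position}, after an isotopy of $H$ there is a union $F'$ of parallel copies of $F$ such that $\D(H;\mu)$ is not contractible, where $\mu=H\cap F'$. By Observation \ref{obs:cone} and Lemma \ref{lem:F}, a curve of $\mu$ is trivial in $H$ if and only if it is trivial in $F'$. Since $M$ is irreducible, we can remove the trivial curves by an isotopy that leaves the other curves in place. This does not change $\D(H;\mu)$. Now every curve of $\mu$ and of $\partial H$ is nontrivial in $\pi_1(M)$.

The surface $F'$ cuts $M$ into product regions and copies of $E_1,\dots,E_t$, which we denote by the same letters. Put $H_j=H\cap E_j$. No piece of $H$ cut along $\mu$ is a disk, so
\begin{equation}\label{eq:sum}
2N-2\geq\sum_{j=1}^t|\chi(H_j)| .
\end{equation}

A vertex of $\D(H;\mu)$ is null-homotopic in $M$, so it is not parallel to a curve of $\mu$. It therefore lies in a unique piece of $H$. Its compressing disk meets $F'$ only in curves that bound disks in $F'$. These disks miss $H$, because every curve of $\mu$ is essential in $F'$. So the compressing disk can be surgered off $F'$. Conversely, a compressing disk for the part of $H$ in one region is a compressing disk for $H$.

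It follows that $\D(H;\mu)$ is the join of the disk complexes of the parts of $H$ in the various regions. A join with a contractible factor is contractible. Hence, for each $j$, the complex $\D(H_j)$, taken in $E_j$, is not contractible.

\smallskip
\textbf{Step 2:} \textit{Each $H_j$ is large.}
Fix $j$. Starting with a product neighborhood of $H_j$, attach 2-handles in $E_j$ along compressing disks for the frontier that lie on the outside. At each stage, the components of the frontier are planar and have nonempty boundary. None of them is a disk, because their boundary curves are nontrivial in $\pi_1(M)$. Each handle raises the Euler characteristic of the frontier by $2$, so the process stops. We obtain a submanifold $Y$ whose frontier $G$ satisfies
\[
|\chi(G)|\leq2|\chi(H_j)|\leq4b^2 .
\]
By Lemma \ref{lem:frontier}, $G$ is incompressible in $E_j$. By Lemma \ref{lem:gap}, there is a component $X$ of $E_j\setminus G$ for which $\pi_1(X)\to\pi_1(E_j)$ is an isomorphism.

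Suppose that $X$ lies outside $Y$. Then $X$ misses $H$, so it lies in one of the two handlebodies into which $H$ cuts $M$. By Lemma \ref{lem:F}, the map $\pi_1(X)\to\pi_1(M)$ is injective, and it factors through the free fundamental group of that handlebody. So $\pi_1(E_j)\cong\pi_1(X)$ is free, contrary to Lemma \ref{lem:color}.

Therefore the closure of $X$ is a component of $Y$. It is obtained by attaching 2-handles to a neighborhood of a single component $Q$ of $H_j$. So $\pi_1(Q)$, which is free of rank $1+|\chi(Q)|$, maps onto $\pi_1(E_j)$. The rank bounds of Lemma \ref{lem:color} now give
\[
|\chi(H_j)|\geq2m-1\quad(1<j<t),\qquad |\chi(H_1)|\geq m,\qquad |\chi(H_t)|\geq m .
\]

\smallskip
\textbf{Step 3:} \textit{Counting.}
By \eqref{eq:sum}, we have $2N-2\geq(t-2)(2m-1)+2m$. Equivalently,
\[
2N\geq(t-1)(2m-1)+3 .
\]
Since $m=\lfloor b/2\rfloor$ and $t=\lceil b/2\rceil$, we have $(t-1)(2m-1)=(b-1)(b-2)/2$. Hence $N\geq(b^2-3b+8)/4$.
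\end{proof}

\begin{thebibliography}{99}

\bibitem{B} D. Bachman, \textit{Topological index theory for surfaces in 3-manifolds}, Geom. Topol. 14 (2010), 585--609.

\bibitem{BJ} D. Bachman and J. Johnson, \textit{On the existence of high index topologically minimal surfaces}, Math. Res. Lett. 17 (2010), 389--394.

\bibitem{BS} D. Bachman and S. Schleimer, \textit{Distance and bridge position}, Pacific J. Math. 219 (2005), 221--235.

\bibitem{Bi} J. S. Birman, \textit{On the stable equivalence of plat representations of knots and links}, Canad. J. Math. 28 (1976), 264--290.

\bibitem{CG} A. J. Casson and C. McA. Gordon, \textit{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

\bibitem{H} K. Hartshorn, \textit{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. 204 (2002), 61--75.

\bibitem{Ha} C. Hayashi, \textit{Stable equivalence of Heegaard splittings of 1-submanifolds in 3-manifolds}, Kobe J. Math. 15 (1998), 147--156.

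\bibitem{HS} C. Hayashi and K. Shimokawa, \textit{Thin position of a pair (3-manifold, 1-submanifold)}, Pacific J. Math. 197 (2001), 301--324.

\bibitem{JM} J. Johnson and Y. Moriah, \textit{Bridge distance and plat projections}, Algebr. Geom. Topol. 16 (2016), 3361--3384.

\bibitem{L1} J. H. Lee, \textit{Bridge spheres for the unknot are topologically minimal}, arXiv:1412.4477.

\bibitem{L2} J. H. Lee, \textit{Bridge surfaces with the topological minimality preserved by perturbation}, arXiv:1512.01908.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \textit{The classical Plateau problem and the topology of three-dimensional manifolds}, Topology 21 (1982), 409--442.

\bibitem{PR1} P. Pongtanapaisan and D. Rodman, \textit{Critical bridge spheres for links with arbitrarily many bridges}, arXiv:1906.03483.

\bibitem{PR2} P. Pongtanapaisan and D. Rodman, \textit{On keen weakly reducible bridge spheres}, arXiv:2009.11984.

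\bibitem{R} D. Rodman, \textit{An infinite family of links with critical bridge spheres}, arXiv:1602.05512.

\bibitem{ST} M. Scharlemann and A. Thompson, \textit{Thin position for 3-manifolds}, Contemp. Math. 164 (1994), 231--238.

\bibitem{TT} S. A. Taylor and M. Tomova, \textit{Thin position for knots, links, and graphs in 3-manifolds}, Algebr. Geom. Topol. 18 (2018), 1361--1409.

\bibitem{Z} A. Zupan, \textit{Bridge and pants complexities of knots}, J. Lond. Math. Soc. 87 (2013), 43--68.

\end{thebibliography}

\end{document}
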